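\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zee}{\mathcal Z}
\newcommand{\Bee}{\mathcal B}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wtop}{w_{\mathrm{top}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Continued fractions with and without serendipity]{Higher-dimensional continued fractions\\ with and without serendipity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nearest-point continued fraction map of an arbitrary lattice in $\R^d$, of covering radius $R$. When $R<1$, the map is exact, with an invariant density bounded above and below and an exponential Kuzmin theorem, precisely when terminating expansions are dense. For the standard inversion, we show that this happens for every lattice with $R<1/\sqrt6$, in every dimension. For integral lattices we prove the finite range property whenever $R<1$, and show for $d\ge2$ that the map is exact if and only if $R\le1$. The endpoint includes the Lipschitz quaternions and the Leech lattice. These results extend a theorem of Lukyanenko and Vandehey. We also show that $R<1$ alone is not enough: for each $d\ge3$, an open set of lattices with $R<1$ gives maps that are not ergodic.
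\end{abstract}

\maketitle

\section{Introduction}

The Gauss map $x\mapsto 1/x-\lfloor1/x\rfloor$ generates the regular continued fraction (CF) by alternating an inversion with a reduction modulo $\Z$. It is exact, and it pushes smooth densities towards its invariant density exponentially fast. The same recipe makes sense for any lattice $\Zee\subset\R^d$: invert in the unit sphere, then subtract the nearest lattice point. The resulting map is uniformly expanding when the covering radius $R$ of $\Zee$ is less than $1$, and one would like to know when it behaves like the Gauss map.

Lukyanenko and Vandehey \cite[Theorem 1.4]{LV} proved exactness, CF mixing, piecewise analyticity of the density, and a Kuzmin theorem with error $O(\gamma^{\sqrt n})$. They assume that $R<1$, and that $\Zee$ is integral, generated by unit vectors, compatible with the inversion, and ``3-remote'' or ``7-remote.'' Their proof passes through the finite range property, which they recast as a condition on the orbit of the boundary called serendipity. We remove the unit-generation and remoteness assumptions and examine how far the others can be relaxed. In particular, our results give:

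\begin{thm}
Let $T$ be the CF map of a lattice $\Zee\subset\R^d$, $d\ge2$, with inversion $x\mapsto x/|x|^2$.
\begin{enumerate}
\item If $R<1/\sqrt6$, then $T$ is exact.
\item If $|z|^2\in\Z$ for all $z\in\Zee$, then $T$ is exact if and only if $R\le1$.
\item If $d\ge3$, there are lattices with $R<1$ for which $T$ is not ergodic.
\end{enumerate}
\end{thm}

The closest other work on finite range concerns the plane. Ei, Nakada and Natsui \cite{ENN} proved it for the five Euclidean imaginary quadratic rings, and Kim, Lee and Lim \cite{KLL} developed the spectral theory of those maps. Kalle, S\'elley and Thuswaldner \cite{KST} treated rational shifts of the Hurwitz algorithm, and Park \cite{Park} built finite Markov partitions over all imaginary quadratic fields. The geodesic coding of \cite{LVgeo} gives ergodicity results without finite range, but requires uniform expansion and discreteness of the group generated by $\Zee$ and the inversion. In (1), both finite range and discreteness can fail. In (2), the expansion need not be uniform.

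Our substitute for finite range is an estimate showing that the cylinders cut by any one sphere have exponentially small total weight. This is a form of the small boundary pressure condition of \cite{BPS}. To prove it we adapt the induction on dimension of Tsujii \cite{Tsujii} and Buzzi \cite{Buzzi} (see also \cite{KR}), allowing for tangent spheres and infinitely many branches. The estimate reduces exactness to a covering property, which we then prove or disprove geometrically. For integral lattices we follow spheres of bounded discriminant, as is done for circles in \cite{KST,Park}. When $R=1$ we pass to a jump transformation in the sense of \cite{Schweiger}. The repulsion from the unit sphere that makes this possible was used to prove convergence in \cite{LVconv}.

\subsection{General Assumptions and Results}

Let $\Zee\subset\R^d$ be a lattice of full rank. Let $K$ be its \emph{open} Dirichlet region, with circumradius $R$ and inradius $R_0$, and let $\lambda$ be Lebesgue measure with $\lambda(K)=1$. An inversion is a map $\iota x=\mathcal Ox/|x|^2$ with $\mathcal O$ orthogonal. The CF map is $Tx=\iota x-a$, where $a$ is the lattice point nearest to $\iota x$. Ties affect only a null set. Exactness and ergodicity refer to $\lambda$, and $L$ denotes the transfer operator on $L^1(\lambda)$.

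Following \cite{LV}, we call $\Zee$ \emph{norm-Euclidean} if $R<1$, \emph{integral} if $|z|^2\in\Z$ for all $z\in\Zee$, and \emph{nicely invertible} if $\mathcal O\Zee=\Zee$. The last condition is automatic when $\mathcal O$ is the identity.

For a word $s$ of $n$ digits, the cylinder $C_s$ is the open set of points of $K$ whose first $n$ iterates lie in $K$ and produce these digits. Its \emph{range} is $U_s=T^nC_s$, and it is \emph{full} if $U_s=K$. The \emph{finite range property} says that there are finitely many ranges. A point $x$ is \emph{terminating} if, for some $n\ge0$, the points $x,Tx,\dots,T^nx$ lie in the open set $K$ and $T^nx=0$.

The word \emph{sphere} will include hyperplanes. A sphere has two open \emph{sides}, and it \emph{cuts} a set that meets both. The \emph{cells} of a finite family of spheres are the intersections of $K$ with one side of each sphere. A function is \emph{piecewise Lipschitz} if it is Lipschitz on each cell of some finite family.

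\begin{thm}\label{thm:main}
Let $\Zee$ be any norm-Euclidean lattice and $\iota$ any inversion. The following are equivalent:
\begin{enumerate}
\item[(a)] Terminating points are dense in $K$.
\item[(b)] $T$ preserves a probability density that is bounded away from $0$.
\item[(c)] $T$ is exact, it preserves a probability measure $\mu=h\lambda$ with $h\asymp1$, and there is $\gamma<1$ such that every piecewise Lipschitz $f$ satisfies
\[
\Bigl\|L^nf-h\int f\,d\lambda\Bigr\|_\infty=O_f(\gamma^n).
\]
\end{enumerate}
When they hold, $h$ is real-analytic on every open set that each range either contains or misses. They hold in each of the following cases:
\begin{enumerate}
\item $\Zee$ is integral and nicely invertible;
\item $\Zee$ is nicely invertible and $R<1/\sqrt6$;
\item $R^2(1+R/R_0)<1$;
\item $d=1$.
\end{enumerate}
In case (1), moreover, $T$ has the finite range property, $h$ is piecewise analytic with finitely many pieces, and $T$ is CF mixing at an exponential rate: uniformly over cylinders $C_s$ and Borel sets $X$,
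\begin{equation}\label{eq:psi}
\mu(C_s\cap T^{-|s|-n}X)=\mu(C_s)\mu(X)\bigl(1+O(\gamma^n)\bigr).
\end{equation}
\end{thm}

Case (1) contains the main theorem of \cite{LV}. For integral lattices we can also determine the exact range of radii.

\begin{thm}\label{thm:improper}
Let $d\ge2$, and let $\Zee$ be integral and nicely invertible. If $R>1$, then $T$ is not ergodic. If $R=1$, then $T$ is exact and preserves a probability measure equivalent to $\lambda$. Its density is unbounded. Outside any neighborhood of the finite set $V=\{v\in\overline K:|v|=1\}$, the density is analytic off finitely many spheres.
\end{thm}

It is natural to hope that (a)--(c) hold for every norm-Euclidean lattice. They do not.

\begin{thm}\label{thm:counter}\leavevmode
\begin{enumerate}
\item Let $d\ge3$ and $\iota x=x/|x|^2$. There is a non-empty open set of norm-Euclidean lattices in $\R^d$ for which $T$ is not ergodic.
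\item Let $d\ge2$. There are lattices in $\R^d$ with arbitrarily small $R$, and inversions of order two, for which $T$ preserves no probability measure equivalent to $\lambda$.
\end{enumerate}
\end{thm}

Thus integrality cannot be deleted from case (1) of Theorem \ref{thm:main}, nice invertibility cannot be deleted from case (2), and case (4) fails in every higher dimension.

\subsection{Examples}

The inversion is $x/|x|^2$ unless another is named.
\begin{enumerate}
\item The third norm-Euclidean quaternion order is excluded in \cite{LV} because its units do not generate it. Like any order, it is integral and closed under conjugation. So case (1) applies, with $\iota z=1/z$.
\item The lattice $\Z^4$ of Lipschitz quaternions and the root lattices $D_4$ and $E_8$ are integral with $R=1$. So is the Leech lattice scaled by $1/\sqrt2$, by \cite{CPS}. All give exact maps. The planar example $(1+i)\Z[i]$ was studied by Tanaka \cite{Tanaka}.
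\item The lattice $t\Z^d$ falls under case (2) whenever $t^2<2/(3d)$. Suppose $t$ is transcendental. On the first axis, in units of $t$, the iterates of $1/2$ are rational functions of $t^{-2}$ whose values at $t^{-2}=0$ are the negatives of the digits. A repetition among them would be an identity, and would propagate back to the non-integer $1/2$. So this orbit is infinite, and the argument at the end of \cite[\S3]{LV} shows that finite range fails.
\end{enumerate}

\subsection{Open Problems}

We do not know the best constant in case (2), or whether (a)--(c) hold for all nicely invertible norm-Euclidean lattices in the plane. We also do not decide which integral lattices with $R=1$ have the finite range property.

\subsection{Structure of the Paper and Notation}

Section \ref{sec:prelim} sets up a class of piecewise M\"obius maps, and Section \ref{sec:sphere} proves the boundary estimate for them. Section \ref{sec:main} proves Theorem \ref{thm:main} apart from case (1). That case and Theorem \ref{thm:improper} are proved in Section \ref{sec:integral}. Section \ref{sec:counter} contains the counterexamples and can be read independently.

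We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. The oscillation $\osc(f,X)$ is the essential supremum of $|f(x)-f(y)|$ over $x,y\in X$.

\section{Preliminary Facts}\label{sec:prelim}

\subsection{A Black Box Theorem}

\begin{thm}[Ionescu Tulcea--Marinescu \cite{ITM}; see also \cite{Hennion}]\label{thm:ITM}
Let $(\Bee,\|\cdot\|)$ be a complex Banach space contained in $L^1$, whose closed unit ball is compact in $L^1$. Let $L$ be a linear contraction of $L^1$ that is bounded on $\Bee$, and suppose $\|L^Nf\|\le\frac12\|f\|+O(\|f\|_1)$ for some $N$. Then for some $\gamma<1$,
\[
L^n=\sum_\zeta\zeta^n\Pi_\zeta+O(\gamma^n)
\]
in the operator norm of $\Bee$. Here $\zeta$ runs over the finitely many eigenvalues of modulus $1$, and $\Pi_\zeta$ is a finite-rank projection onto the corresponding eigenspace.
\end{thm}

\subsection{M\"obius Systems}

Assume $R\le1$. Write $|g'|$ for the linear dilation of a M\"obius transformation $g$. Recall that
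\begin{equation}\label{eq:mobius}
|gx-gy|^2=|g'(x)|\,|g'(y)|\,|x-y|^2,\qquad |(g^{-1})'(y)|=\frac{\mathrm{const}}{|y-g\infty|^2},
\end{equation}
where the last expression is read as a constant if $g\infty=\infty$.

Put $j_x(y)=(y-x)/|y-x|^2$. If $x$ and $gx$ are finite, then $g^x=j_{gx}\circ g\circ j_x^{-1}$ fixes $\infty$, so it is a similarity. Its ratio is $1/|g'(x)|$, and
\begin{equation}\label{eq:blowup}
|g^x(0)|=1/|gx-g\infty|,\qquad(\tilde gg)^x=\tilde g^{\,gx}g^x.
\end{equation}

\begin{defi}
A \emph{M\"obius system} $G$ consists of countably many disjoint non-empty open \emph{pieces} $C_a$ covering almost all of $K$, on which $G$ equals M\"obius maps $g_a$ with $U_a=g_aC_a\subset K$. Writing $r_a=\sup_{C_a}1/|g_a'|$, we require the following for some constant $\Lambda$.
\begin{enumerate}
\item[(A)] $r_a\le1$ and $\dist(g_a\infty,U_a)\ge1/\Lambda$.
\item[(B)] If $\diam X\le\epsilon$, then $\sum_{a:\overline{C_a}\cap X\ne\emptyset}\min(1,r_a/\epsilon)^d\le\Lambda$.
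\item[(C)] Each piece is given as the intersection of a list of at most $\Lambda$ sides of spheres. If the closures of two distinct pieces meet, their lists contain opposite sides of some sphere.
\end{enumerate}
The system is \emph{expanding} if $\rho=\sup r_a<1$. We will also use a further condition:
\begin{enumerate}
\item[(D)] Given finitely many spheres, there are full pieces of arbitrarily small diameter that none of them cuts.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:T}
$T$ is a M\"obius system satisfying (D). It is expanding if $R<1$.
\end{lemma}

\begin{proof}
The pieces are the non-empty sets $K\cap\iota^{-1}(K+a)$, and $a\ne0$ since $R\le1$. We have $r_a\le R^2$ and $g_a\infty=-a$, which gives (A).

The sets $\iota^{-1}(K+a)$ are disjoint. They are uniformly bi-Lipschitz to $r_aK$, because $r_a\asymp|y|^{-2}$ for $y\in K+a$. So if $\overline{C_a}$ meets $X$, then $\iota^{-1}(K+a)$ occupies volume at least a constant times $\min(\epsilon,r_a)^d$ in the $\epsilon$-neighborhood of $X$. That neighborhood has volume $O(\epsilon^d)$, which gives (B).

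For (C), list the half-spaces defining $K$ and the $\iota$-preimages of the half-spaces $|y-a|<|y-b|$, where $b\in\Zee$ and $0<|b-a|\le2$. For (D), the complement of the $\iota$-images of the given spheres contains arbitrarily large balls arbitrarily far away. Choose a tile $K+a$ inside such a ball.
\end{proof}

The composition of two systems has the non-empty sets $C_a\cap g_a^{-1}C_b$ as its pieces, with the concatenated lists. The pieces of $G^n$ are the cylinders $C_s$ with $|s|=n$. We only consider words with $C_s\ne\emptyset$, and we write $g_s,U_s,r_s$ as above and $\omega_s=|(g_s^{-1})'|^d$.

\begin{lemma}\label{lem:distortion}
A composition of M\"obius systems is a M\"obius system. If $G$ is expanding and $x\in\overline{C_s}$, then $g_s^x$ maps the ball $|p|\le\Lambda':=\Lambda/(1-\rho)$ into itself. Furthermore, uniformly over all words,
\[
|g_s'|\asymp1/r_s\text{ on }\overline{C_s},\qquad r_{st}\le r_sr_t=O(r_{st}),\qquad\diam C_s\le2r_s\le2\rho^{|s|},
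\]
and on $U_s$ the function $\omega_s\asymp r_s^d$ has Lipschitz constant $O(r_s^d)$.
\end{lemma}

\begin{proof}
Condition (A) passes to compositions by \eqref{eq:blowup}, and (C) is immediate. By (A) and \eqref{eq:mobius}, $|g_a'|\asymp1/r_a$ on $\overline{C_a}$. So if $\diam X\le\epsilon$, then $g_a(X\cap\overline{C_a})$ has diameter $O(\epsilon')$, where $\epsilon'=\min(1,\epsilon/r_a)$. Condition (B) now follows from
\[
\min(1,r_ar_b/\epsilon)=\min(1,r_a/\epsilon)\min(1,r_b/\epsilon').
\]
In the expanding case each $g_a^x$ maps the stated ball into itself, and hence so does $g_s^x$. Thus $\dist(g_s\infty,U_s)\ge1/\Lambda'$ for all $s$. The remaining claims follow from \eqref{eq:mobius} and $\diam K\le2$.
\end{proof}

Write $\Lambda_m$ for the constant of $G^m$. By (B), a point lies in at most $\Lambda_m$ closed cylinders of rank $m$, and $\sum_{|s|=m}r_s^d<\infty$.

\section{Cylinders Along a Sphere}\label{sec:sphere}

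Fix an expanding M\"obius system. We first control the cylinders that meet at a point. Let $W_n(x)$ be the set of words of length $n$ with $x\in\overline{C_s}$. The \emph{weight} of a set of words is the sum of their $r_s$.

\begin{lemma}\label{lem:mult}
The weight of $W_n(x)$ tends to $0$ as $n\to\infty$, uniformly in $x$.
\end{lemma}

\begin{proof}
If a side $H$ has $x$ on its boundary, then the closure of $j_xH$ is a half-space $\{p:\nu\cdot p\ge\kappa/2\}$. Here $\nu$ is the inner unit normal of $H$ at $x$, and $\kappa$ is its signed curvature. For $s\in W_n(x)$, let $P_s^x$ be the intersection of the half-spaces arising in this way from the list of $C_s$. These convex polyhedra have three properties.
\begin{enumerate}
\item[(P1)] For fixed $n$ and $x$, their interiors are non-empty and, by (C), disjoint.
\item[(P2)] If $st\in W_{m+n}(x)$ with $|s|=m$, then $s\in W_m(x)$, $t\in W_n(g_sx)$, and $P_{st}^x=P_s^x\cap(g_s^x)^{-1}P_t^{g_sx}$.
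\item[(P3)] For a fixed finite set of words, only finitely many families of half-spaces occur as $x$ varies, up to orthogonal maps.
\end{enumerate}
Property (P3) holds because two spheres meet at the same angle at all their common points.

Call a word of length $m$ \emph{heavy} if $r_s>1/(4\Lambda_m)$. There are finitely many such words, and the other words of $W_m(x)$ have total weight at most $1/4$. Below, $Y$ is a linear subspace of codimension $k$, and $\Theta$ is the orthogonal part of $g_s^x$.

\emph{Step 1: faces at a finite point.} Say that $(x,Y,p)$ \emph{selects} $s\in W_n(x)$ if $P_s^x$ contains a neighborhood of $p$ in $p+Y$. Let $A_n^k$ be the supremum, over all such triples, of the weight of the selected words. We show that $A_n^k\to0$ by induction on $k$. By (P1), $A_n^0\le\rho^n$. For $k\ge1$, fix $m$ with $A_m^{k-1}\le1/4$.

If $s$ is selected, those of its half-spaces that have $p$ on their boundary have normals in $Y^\perp$. These normals define a non-zero closed cone $\Gamma_s\subset Y^\perp$. If the cones of some words of length $m$ share a vector $w\ne0$, then these words are all selected by $(x,Y+\R w,p+\delta w)$ for small $\delta>0$. They therefore have weight at most $1/4$.

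If the cones of some heavy words share no non-zero vector, then their normals span $Y^\perp$. By (P3) there are finitely many such configurations up to isometry. By compactness, there is thus a uniform $\epsilon>0$ such that no set $\Omega\subset Y^\perp$ of unit vectors with $\diam\Omega\le\epsilon$ meets all the cones of such a configuration.

Let $a_n$ be the supremum, over triples and such sets $\Omega$, of the weight of the selected words of length $n$ whose cones meet $\Omega$. We have shown that $a_m\le1/2$. If $st$ is counted for $(x,Y,p,\Omega)$, then by (P2) so is $s$, and $t$ is counted for $(g_sx,\Theta Y,g_s^xp,\Theta\Omega)$. Hence $a_{m+n}\le a_n/2$. Covering the unit sphere gives $A_n^k=O(a_n)\to0$.

\emph{Step 2: faces at infinity.} For $u\in Y$, now say that $(x,Y,u)$ selects $s\in W_n(x)$ if the recession cone of $P_s^x$ contains a neighborhood of $u$ in $Y$. Define $B_n^k$ accordingly. For $k=d$ every word is selected, so the lemma asserts that $B_n^d\to0$. Again $B_n^0\le\rho^n$ by (P1). For $k\ge1$, use induction and Step 1 to fix $m$ with $B_m^{k-1}\le1/4$ and $A_m^d\le1/4$.

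If $s$ is selected, each of its normals satisfies either $\nu\cdot u>0$ or $\nu\perp Y$. The half-spaces of the second kind define a non-empty polyhedron $Q_s\subset Y^\perp$. Consider a family of selected words of length $m$. If their $Q_s$ share a point $p$, then their $P_s^x$ share $p+\xi u$ for large $\xi$. If their $Q_s$ share a non-zero recession direction $w$, then they are selected by $(x,Y+\R w,u+\delta w)$ for small $\delta>0$. In both cases the family has weight at most $1/4$.

Call a subset of $Y^\perp$ \emph{small} if its diameter is at most $\epsilon$. Call it \emph{narrow} if it has the form $b+\R_{\ge0}\Omega$, where $|b|\le\Lambda'$ and $\Omega$ is a set of unit vectors of diameter at most $\epsilon$. We can choose $\epsilon$ and $\ell$ uniformly so that, for heavy words:
\begin{itemize}
\item polyhedra $Q_s$ that all meet one small set share a point;
\item polyhedra $Q_s$ that all meet one narrow set in the region $|p|>\ell$ share a non-zero recession direction.
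\end{itemize}
Indeed, by (P3) there are only finitely many configurations to exclude. If there is no common point, Farkas' lemma shows that the defining inequalities remain inconsistent when relaxed slightly. If there is no common recession direction, then the normals span $Y^\perp$, and there is $c>0$ such that each unit vector $w\in Y^\perp$ has $\nu\cdot w\le-c$ for some normal $\nu$. For $\epsilon<c/2$, the corresponding half-space misses the far part of every narrow set with $w\in\Omega$.

Let $b_n$ be the supremum of the weight of the selected words of length $n$ whose $Q_s$ meet a small set. Define $c_n$ in the same way for the part of a narrow set in $|p|>\ell$. Then $b_m,c_m\le1/2$. The map $g_s^x$, followed by orthogonal projection, gives a similarity $Y^\perp\to(\Theta Y)^\perp$ that takes $Q_{st}$ into $Q_t$. It takes small sets to small sets and, by Lemma \ref{lem:distortion}, narrow sets to narrow sets. If $N$ small sets cover the ball $|p|\le\ell$, we obtain
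\[
b_{m+n}\le\tfrac12b_n,\qquad c_{m+n}\le\tfrac12(c_n+Nb_n).
\]
Therefore $B_n^k=O(b_n+c_n)\to0$.
\end{proof}

\begin{prop}\label{prop:boundary}
There is $\theta\in(0,1)$ such that, uniformly over all spheres $S$,
\[
\sum_{|s|=n,\ S\text{ cuts }C_s}r_s^d=O(\theta^n),\qquad\sum_{|s|=n}r_s^{d+1}=O(\theta^n).
\]
\end{prop}

\begin{proof}
We will choose $m$ and $\epsilon<1$ below. Restrict the first sum to cylinders meeting a set $X$ of diameter at most $\epsilon$, and let $z_n<\infty$ be its supremum over $S$ and $X$.

Suppose $st$ contributes to such a sum, with $|s|=m$, $|t|=n$ and $2\rho^n\le\epsilon$. Then $C_t$ meets $g_s(X\cap C_s)$. It is also cut by $g_sS$, so it lies within $\epsilon$ of that sphere. The set $g_s(X\cap C_s)$ has diameter $O(\epsilon/\max(r_s,\epsilon))$. Its part within $\epsilon$ of a sphere is therefore covered by $O(\max(r_s,\epsilon)^{1-d})$ sets of diameter $\epsilon$. Hence
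\begin{equation}\label{eq:z}
z_{m+n}\le c_0z_n\sup_X\sum_{|s|=m,\ C_s\cap X\ne\emptyset}\max(r_s,\epsilon)\min(1,r_s/\epsilon)^d,
\end{equation}
with $c_0$ independent of $m$ and $\epsilon$.

By Lemma \ref{lem:mult}, choose $m$ so that every $W_m(x)$ has weight at most $1/(4c_0)$. Put $\eta=1/(4c_0\Lambda_m)$. Only finitely many words of length $m$ have $r_s>\eta$. Choose $\epsilon\le\eta$ so small that those of their closed cylinders that meet one set $X$ always have a common point. These words contribute at most $1/(4c_0)$ to the sum in \eqref{eq:z}. By (B), so do the others. Thus $z_{m+n}\le z_n/2$ for all large $n$, and covering $K$ by finitely many sets $X$ gives the first estimate.

For the second estimate, omit $S$ and cover all of $g_s(X\cap C_s)$, using $O(\max(r_s,\epsilon)^{-d})$ sets. With the exponent $d+1$ this again gives \eqref{eq:z}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

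We turn Proposition \ref{prop:boundary} into a spectral statement, use condition (D) to eliminate the unwanted eigenfunctions, and then look for terminating points.

\subsection{The Transfer Operator}

Let $G$ be an expanding M\"obius system. Its transfer operator satisfies
\[
L^m=\sum_{|s|=m}L_s,\qquad L_sf=1_{U_s}\,\omega_s\cdot f\circ g_s^{-1}.
\]
For $f\in L^\infty(K)$ put
\[
\var_nf=\sum_{|s|=n}r_s^d\osc(f,C_s),\qquad[f]=\sup_{n\ge1}\theta^{-n}\var_nf,\qquad\|f\|=[f]+\|f\|_\infty,
\]
and let $\Bee=\{f:\|f\|<\infty\}$. If $|f|\le1$ and $f$ is $1$-Lipschitz on each cell of a family of $N$ spheres, then Proposition \ref{prop:boundary} gives
\begin{equation}\label{eq:lip}
\|f\|=O(N+1).
\end{equation}
In particular, $\Bee$ is dense in $L^1$.

\begin{lemma}
Theorem \ref{thm:ITM} applies to $L$ and $\Bee$.
\end{lemma}

\begin{proof}
The norm is lower semicontinuous under almost everywhere convergence. So $\Bee$ is complete and its unit ball is closed in $L^1$. Averaging $f$ over each cylinder of rank $n$ changes it by at most $\var_nf$ in $L^1$, and finitely many of these cylinders carry nearly all the measure. Hence the unit ball is compact in $L^1$.

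Let $|s|=m$ and $|t|=n$. If $C_t\subset U_s$, then
\[
\osc(L_sf,C_t)\le r_s^d\osc(f,C_{st})+O(r_s^dr_t\|f\|_\infty).
\]
If $C_t$ misses $U_s$, this oscillation is zero. Otherwise it is at most $2r_s^d\|f\|_\infty$, and $C_t$ is cut by one of the at most $\Lambda m$ spheres defining $U_s$. Summing over $s$ and $t$ with Lemma \ref{lem:distortion} and Proposition \ref{prop:boundary}, we get
\begin{equation}\label{eq:LY1}
[L^mf]\le c_1\theta^m[f]+O_m(\|f\|_\infty),
\end{equation}
where $c_1$ is independent of $m$.

Next, $\|L^mf\|_\infty\le\sum_sr_s^d\sup_{C_s}|f|$. Choose finitely many words so that the others have $\sum r_s^d\le\theta^m$. On the chosen cylinders, bound $|f|$ by its mean plus its oscillation. This gives
\begin{equation}\label{eq:LY2}
\|L^mf\|_\infty\le\theta^m\|f\|+O_m(\|f\|_1).
\end{equation}
Fix $m$ with $c_1\theta^m\le1/2$. Iterating \eqref{eq:LY1} and inserting \eqref{eq:LY2}, we find
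\[
\|L^{km}f\|=O_m\Bigl(\sum_{i=0}^k2^{i-k}\theta^{im}\Bigr)\|f\|+O_{k,m}(\|f\|_1).
\]
The coefficient of $\|f\|$ tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{The Equivalence of (a), (b), and (c)}

\begin{prop}\label{prop:equiv}
For an expanding M\"obius system satisfying (D), the following are equivalent:
\begin{enumerate}
\item[(a$'$)] Every non-empty open subset of $K$ contains a full cylinder.
\item[(b$'$)] Some invariant probability density is bounded away from $0$.
\item[(c$'$)] There are a probability density $h\asymp1$ and $\gamma<1$ such that $\|L^nf-h\int f\,d\lambda\|=O(\gamma^n\|f\|)$ for $f\in\Bee$.
\end{enumerate}
\end{prop}

\begin{proof}
For $f\in\Bee$, the Ces\`aro averages of $L^nf$ converge to $\Pi_1f$. Thus $\Pi_11$ is an invariant probability density. Since $\Bee$ is dense in $L^1$ and $\Pi_1$ has finite rank, every invariant density lies in $\Pi_1\Bee$.

Assume (a$'$) and let $h=\Pi_11$. As $\var_nh\to0$ and $\int h\,d\lambda=1$, the function $h$ is bounded away from $0$ on some cylinder, and hence on a full cylinder $C_s$. The inequality $h\ge L_sh$ gives (b$'$).

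Assume (b$'$), with density $h$. Let $f\in\Bee$ satisfy $Lf=\zeta f$ with $|\zeta|=1$, and put $\phi=f/h$. Then
\[
\int\phi\cdot(\overline\phi\circ G)\,h\,d\lambda=\zeta\int|\phi|^2h\,d\lambda.
\]
This is the equality case of the Cauchy--Schwarz inequality, so $\phi=\zeta\,\phi\circ G$. In particular, $\osc(\phi,K)=\osc(\phi,C_a)$ for every full piece $C_a$.

Given $\eta>0$, choose $m$ with $\var_mf,\var_mh<\eta$. Then choose finitely many words of length $m$ so that the others have $\sum r_s^d<\eta$. By (D), there is an arbitrarily small full piece $C_a$ that each of the chosen ranges $U_s$ contains or misses. From $f=\zeta^{-m}\sum L_sf$ we get
\[
\osc(f,C_a)\le\eta+\bigl(2\eta+O_m(\diam C_a)\bigr)\|f\|_\infty,
\]
and likewise for $h$. Since $h$ is bounded below, $\osc(\phi,C_a)$ can be made arbitrarily small. So $\phi$ is constant, and Theorem \ref{thm:ITM} gives (c$'$).

Assume (c$'$). A non-empty open set contains a cylinder $C_t$, and $L^n1_{C_t}$ is bounded away from $0$ for some $n\ge|t|$. Since $\sum_{|s|=n}r_s^d<\infty$, finitely many of the ranges $U_s$ with $|s|=n$ and $C_s\subset C_t$ cover almost all of $K$. By (D), one of them contains a full piece $C_a$. Then $C_{sa}\subset C_t$ is full.
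\end{proof}

Now let $G=T$, with $R<1$. A full cylinder $C_s$ contains the terminating point $g_s^{-1}0$. Conversely, if $x$ terminates after the word $s$, then $0\in U_s$, and for large $a$ the cylinder $C_{sa}$ is full and close to $x$. So (a) is equivalent to (a$'$). Condition (c$'$) implies that $\|L^nf\|_1\to0$ for every $f\in L^1$ of mean zero, which gives exactness. Together with \eqref{eq:lip}, it therefore implies (c). Since (c) implies (b), the equivalence in Theorem \ref{thm:main} follows.

\subsection{Analyticity and CF Mixing}

\begin{lemma}\label{lem:analytic}
Suppose $R\le1$, and that $T$ is exact with an invariant probability density $h>0$. Then $h$ is real-analytic on every ball in $K$ that each range contains or misses.
\end{lemma}

\begin{proof}
Let the ball have center $x_0$ and radius $\delta$. On it, $L^n1$ is a sum of functions $\omega_s$. Each is a positive constant or a positive multiple of $|x-y|^{-2d}$ with $|x_0-y|\ge\delta$. For $z\in\mathbb C^d$ with $|z-x_0|<\delta/4$,
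\[
\Bigl|\sum_i(z_i-y_i)^2-|x_0-y|^2\Bigr|\le\tfrac9{16}|x_0-y|^2.
\]
So $\omega_s$ extends holomorphically to this complex ball, with $|\omega_s(z)|\asymp\omega_s(x_0)$. Since $\int L^n1\,d\lambda=1$, the extensions of $L^n1$ are uniformly bounded. Exactness gives $L^n1\to h$ in $L^1$, and Montel's theorem shows that $h$ is analytic near $x_0$. The same argument applies to every smaller ball.
\end{proof}

\begin{lemma}\label{lem:psi}
If $R<1$ and $T$ satisfies (c$'$) and the finite range property, then \eqref{eq:psi} holds.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be a finite family of spheres whose sides define all the ranges. On a cell of $\mathcal S$, the function $L^n1$ is a uniformly bounded sum of functions $\omega_s$, each with Lipschitz constant $O(\inf_{U_s}\omega_s)$. So $h$ is Lipschitz on each cell. Hence $L_sh$ has supremum and Lipschitz constant $O(r_s^d)$ on each cell of $\mathcal S\cup g_s\mathcal S$, and \eqref{eq:lip} gives $\|L_sh\|=O(r_s^d)$. Finite range also gives $\mu(C_s)\asymp r_s^d$. The left side of \eqref{eq:psi} equals $\int_XL^nL_sh\,d\lambda$, so (c$'$) finishes the proof.
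\end{proof}

\subsection{Terminating Points: Cases (2), (3), and (4)}

Let $\mathcal T$ be the set of terminating points, and call a set \emph{free} if it misses $\mathcal T+\Zee$. A free set contains no lattice point, and its translates by $\Zee$ are free. If $X\subset K$ is free, then so is $\iota X$.

\begin{lemma}\label{lem:grow}
Let $\|\cdot\|_*$ be a norm on $\R^d$ with $\{\|x\|_*<\alpha\}\subset K\subset\{\|x\|_*<1\}$. Suppose that $D\iota(x)^{-1}$ has operator norm at most $\kappa$ for all $x\in K\setminus\{0\}$. If $\kappa(1+1/\alpha)<1$, then $\mathcal T$ is dense in $K$.
\end{lemma}

\begin{proof}
All balls and lengths refer to $\|\cdot\|_*$. If $\mathcal T$ is not dense, there is a free open ball $B(y,r)$. After translating any such ball we may assume $y\in\overline K$, and then $r\le1$ because the ball misses $0$. Put $\sigma=r/(1+\alpha)$ and $y'=(1-\sigma)y$. By convexity,
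\[
B'=B(y',\sigma\alpha)\subset K\cap B(y,r),
\]
so $\iota B'$ is free.

Consider a segment starting at $\iota y'$, of length $l<\sigma\alpha/\kappa$. As long as it remains in $\iota B'$, its preimage has length at most $\kappa l$ and so stays in a fixed compact subset of $B'$. The segment therefore never leaves $\iota B'$. This produces a free ball of radius $r/(\kappa(1+1/\alpha))$. Iterating contradicts the bound $r\le1$.
\end{proof}

We have
\[
D\iota(x)^{-1}\mathcal Ou=|x|^2u-2(u\cdot x)x.
\]
In case (2), use the norm whose open unit ball is $K$. It is preserved by $\mathcal O$, so we may take $\alpha=1$ and $\kappa=3R^2$. In case (3), use the norm $|x|/R$, with $\alpha=R_0/R$ and $\kappa=R^2$. Lemma \ref{lem:grow} gives (a) in both cases.

In case (4), suppose $I\subset K=(-R,R)$ is a free open interval. Then $\iota I$ contains no lattice point, so it contains at most one odd multiple of $R$. If it contains none, it translates to a free interval in $K$ of length at least $|I|/R^2$. Otherwise, that multiple has modulus at least $3R$, since $1/R>R$. The endpoints of $\iota I$ then have product at least $3$, so $|\iota I|\ge3|I|$. One of its two parts translates to a free interval in $K$ of length at least $3|I|/2$. Iteration again gives a contradiction.

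\section{Integral Lattices}\label{sec:integral}

Let $\Zee$ be integral and nicely invertible, and let $T_0$ be the CF map for $x/|x|^2$. The map $\mathcal O$ has finite order and commutes with $T_0$, and $T^n=\mathcal O^nT_0^n$. The two CF maps therefore have the same terminating points and tail sets, and their ranges agree up to powers of $\mathcal O$. If $T_0$ is exact, its invariant probability density is unique, hence invariant under $\mathcal O$ and $T$. So we may assume that $\iota x=x/|x|^2$.

If $R>1$, then $T$ acts as the involution $\iota$ on the non-empty open set $K\cap\iota K$. It preserves $\bigl|\log|x|\bigr|$ there, so it is not ergodic (compare \cite[\S1]{Park}). From now on $R\le1$.

An \emph{integral form} is a polynomial
\[
q(x)=q_2|x|^2-2q_1\cdot x+q_0,\qquad q_2,q_0\in\Z,\quad q_1\in\Zee,
\]
with discriminant $\Delta=|q_1|^2-q_2q_0\in\Z$. Inversion acts on these forms by exchanging $q_2$ and $q_0$. Translations by $\Zee$ also act on them, because $2z\cdot z'\in\Z$ for $z,z'\in\Zee$. Both actions preserve $\Delta$.

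An \emph{integral sphere} is the zero set of an integral form with $0<\Delta\le4$. The walls of $K$ are integral spheres with $q_2=0$. At a point $x\in\overline K$ of an integral sphere, we have $|q_2x-q_1|^2=\Delta$ and $q_0=q_2|x|^2-2x\cdot(q_2x-q_1)$. Thus
\begin{equation}\label{eq:coeff}
|q_1|\le|q_2|+2,\qquad|q_0|\le|x|^2|q_2|+4.
\end{equation}
In particular, only finitely many integral spheres with bounded $q_2$ meet $\overline K$.

\subsection{Accelerating Past the Deep Holes}

If $R<1$, set $G=T$ and $\Phi\equiv\Phi_0=1$. Suppose for the rest of this subsection that $R=1$.

The points of $V$ are vertices of $K$. As the Gram matrix of $\Zee$ is rational, there is a positive integer $N$ with $NV\subset\Zee$. For $v\in V$ we use the coordinate $p=j_v(x)$, and put
\[
D_v=\{a-v:a\in\Zee,\ |a-v|=1\},\qquad F_v(p)=\max_{w\in D_v}w\cdot p.
\]
There is $c>0$ with $F_v(p)\ge c|p|$. Indeed, if $F_v(p)\le0$ for some $p\ne0$, then $v+\delta p$ would be at distance more than $1$ from $\Zee$ for small $\delta>0$.

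In the coordinate $p$, the integral spheres through $v$ are the hyperplanes
\begin{equation}\label{eq:hyperplanes}
q_2+2(q_2v-q_1)\cdot p=0.
\end{equation}
Their normals $q_2v-q_1$ lie in $N^{-1}\Zee$ and have length at most $2$. Adding $N|x-v|^2$ to $q$ increases $q_2$ by $N$ and changes neither the normal nor $\Delta$. So this arrangement is locally finite and invariant under $N^2\Zee$. It includes the hyperplanes $w\cdot p=1/2$ for $w\in D_v$, whose normals span $\R^d$. Its chambers are therefore bounded, and there are finitely many up to translation.

Fix a large $\ell\in\frac12+N\Z$. Let $B_v=\{x:-v\cdot p>\ell\}$, a small ball bounded by an integral sphere through $v$, and put
\[
K_0=K\setminus\bigcup_{v\in V}\overline{B_v},\qquad\Phi_0=\ell/c,\qquad\Phi(x)=\max\bigl(\Phi_0,1/\dist(x,V)\bigr).
\]
Near $v$, the set $\overline K$ is given by $F_v(p)=-v\cdot p$. Hence $K\cap B_v$ is a union of chambers up to a null set, and it contains all points of $K$ with $|p|>\Phi_0$. In particular $\Phi=\Phi_0$ on $\overline{K_0}$.

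The map $\iota$ fixes $v$ and acts as the reflection $p\mapsto p'$ in the hyperplane $-v\cdot p=1/2$. For $x\in\overline K\cap B_v$ we compute $|p'|^2=|p|^2-2F_v(p)+1$, and obtain
\begin{equation}\label{eq:escape}
|p'|=|x|\,|p|,\qquad|p|-1\le|p'|\le|p|-c/2.
\end{equation}
Any lattice point $a$ nearest to $\iota x$ has $v'=v-a\in V$, and $j_{v'}(\iota x-a)=p'$. The walls of the Dirichlet tiling near $v$ belong to the arrangement. So $T$ maps each chamber in $K\cap B_v$ onto a chamber at some $v'$, isometrically in the coordinates $p$. By \eqref{eq:escape}, the chamber reaches $K_0$ after $O(|p|)$ steps.

Let $J$ be the first-entry map to $K_0$, equal to the identity on $K_0$, and put $G=T\circ J$. Then $G=T^\tau$ with $\tau=O(\Phi)$.

\begin{lemma}
$G$ is an expanding M\"obius system satisfying (D).
\end{lemma}

\begin{proof}
We check that $J$ is a M\"obius system, with pieces $K_0$ and the chambers in the sets $K\cap B_v$. On a chamber, $J$ equals $g=j_{v''}^{-1}\circ\sigma\circ j_v$ for some $v''\in V$ and some isometry $\sigma$. The point $p''=\sigma p$ satisfies $\ell-1\le|p''|\le\min(\Phi_0,|p|)$. So $1/|g'|=|p''|^2/|p|^2$ is at most $1$ and comparable to $|p|^{-2}$. Also $|\sigma0-p''|=|p|$ and $|\sigma0|\le2|p|$, so
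\[
|g\infty-gx|=\frac{|\sigma0-p''|}{|\sigma0|\,|p''|}\ge\frac1{2\Phi_0}.
\]
This proves (A). The volume argument of Lemma \ref{lem:T} proves (B), with chambers in place of tiles. For (C), list for each chamber the appropriate sides of all hyperplanes of the arrangement that meet its closure. For $K_0$, use the walls of $K$ and the spheres $\partial B_v$.

By Lemma \ref{lem:distortion}, $G$ is a M\"obius system. It is expanding because $\overline{K_0}$ misses $V$. It satisfies (D) because $G=T$ near $0$.
\end{proof}

\subsection{Finite Range}

\begin{lemma}\label{lem:finite}
There is $H$ such that each boundary point $y\notin V$ of a range of $T$ lies on an integral sphere with $|q_2|\le H\Phi(y)$. Moreover, $G$ has finitely many ranges.
\end{lemma}

\begin{proof}
Follow a point $x\in\overline K$, together with an integral sphere through it, along a branch of $T$ that keeps the point in $\overline K$. The new leading coefficient is $q_0$. We claim that for large $H\ge4$ the inequality $|q_2|\le H\Phi(x)$ is preserved.

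The set $V$, where $\Phi=\infty$, is mapped into itself. Where $\Phi(x)=\Phi_0$, the norm $|x|$ is bounded away from $1$, and \eqref{eq:coeff} gives $|q_0|\le H\Phi_0$. Elsewhere $\Phi(x)=|p|$, and \eqref{eq:coeff} and \eqref{eq:escape} give
\[
|q_0|\le H|p'|^2/|p|+4\le H|p'|-Hc/4+4\le H|p'|.
\]
This proves the claim. A boundary point of a range of $T$ is the end of an orbit segment in $\overline K$ that starts on a wall of $K$, where $q_2=0$. The first assertion follows.

When $R=1$, the segment leading to a boundary point of a range of $G$ may instead start on one of the spheres \eqref{eq:hyperplanes}. There $|q_2|\le4|p|\le H\Phi$, so the claim still applies. The last step of $G$ starts in $\overline{K_0}$, so the final sphere has $|q_2|\le H\Phi_0+4$.

Thus, for all $R\le1$, the boundaries of the ranges of $G$ lie in finitely many spheres. The complement of these spheres is semialgebraic and has finitely many components, so there are finitely many ranges up to null sets. Finally, two finite intersections of sides that agree up to a null set are equal.
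\end{proof}

\subsection{Full Cylinders}

We find full cylinders by descent on rational points. When $R=1$ the descent could stall at $V$, so the starting point must be chosen with care. Let $\mathcal Q$ be the orbit of $\infty$ under the group generated by $\iota$ and $\Zee$.

\begin{lemma}\label{lem:cusps}
$\mathcal Q$ is dense and does not meet $V$.
\end{lemma}

\begin{proof}
If $\mathcal Q$ is not dense, periodicity gives an open ball of maximal radius $r$ that misses it, with center $x\in\overline K$. As $0\in\mathcal Q$, we have $r\le|x|\le1$. The image of this ball under $\iota$ is a half-space or a ball of radius $r/(|x|^2-r^2)>r$, a contradiction.

Call the zero set of an integral form with $\Delta=1$ a \emph{mirror}. We claim that $q(v)\ge0$ whenever $\Delta=1$, $q_2\ge1$ and $\dist(v,\Zee)=1$. We use induction on $q_2$. If $q_2=1$, then $\{q<0\}$ is the open unit ball about a lattice point, and the claim holds. If $q_2\ge2$, translate so that the center $q_1/q_2$ lies in $\overline K$. Then $q_0=(|q_1|^2-1)/q_2<q_2$. If $q_0\le0$, the ball $\{q<0\}$ has diameter at most $1$ and has $0$ in its closure, so it misses $v$. If $q_0\ge1$, apply the inductive hypothesis to the inverted form $\tilde q$ and use
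\[
q(v)=\tilde q(v)+(q_2-q_0)(|v|^2-1).
\]

The discriminant is an integer-valued quadratic form of signature $(d+1,1)$ on the lattice of integral forms. Reflections in vectors with $\Delta=1$ preserve this lattice. So the reflections in the mirrors generate a discrete reflection group $W$ of hyperbolic $(d+1)$-space, and $W$ permutes the mirrors. By the claim, no mirror strictly separates $v\in V$ from $\infty$. The geodesic joining them thus lies in one closed chamber $\Pi$ of $W$.

We now use the standard fact that distinct points of $\overline\Pi$ are inequivalent under $W$ (see \cite{Vinberg}). Its proof includes ideal points: if $\xi,g\xi\in\overline\Pi$ and $g\ne1$, then $g\xi$ lies on a wall of $\Pi$ separating $\Pi$ from $g\Pi$, and reflecting in that wall shortens $g$ without moving $g\xi$. Hence $v\notin W\infty$. Since $\iota\in W$, and translations by $\Zee$ normalize $W$ and fix $\infty$, we have $\mathcal Q\subset W\infty$.
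\end{proof}

\begin{lemma}\label{lem:full}
$G$ satisfies (a$'$).
\end{lemma}

\begin{proof}
A finite point $x\in\mathcal Q$ lies in the rational span of $\Zee$. Define its \emph{height} to be the least integer $k\ge1$ for which $y\mapsto k|y-x|^2$ is an integral form. For $x\ne0$, the height of $\iota x-a$ is at most $k|x|^2$.

Say that an open set \emph{reaches} $x$ if it contains a truncated open cone with vertex $x$. We show by induction on height that an open set $X\subset K$ reaching a point $x\in\mathcal Q$ contains a full cylinder. This suffices because $\mathcal Q$ is dense.

If $x=0$, then $\iota X$ contains tiles $K+a$ arbitrarily far away, and we are done. Otherwise $0<|x|<1$ by Lemma \ref{lem:cusps}. The pieces of $G$ accumulate only at $V\cup\{0\}$, so near $x$ there are finitely many, bounded by finitely many spheres. Hence $X\cap C_a$ reaches $x$ for some piece $C_a$. Then $g_a(X\cap C_a)$ reaches $g_ax\in\mathcal Q$, which has smaller height. It therefore contains a full cylinder $C_s$, and $C_{as}\subset X$ is full.
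\end{proof}

For $R<1$, Proposition \ref{prop:equiv} and Lemmas \ref{lem:analytic}, \ref{lem:psi}, \ref{lem:finite} and \ref{lem:full} prove case (1). This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:improper}]
It remains to treat $R=1$. By Proposition \ref{prop:equiv} and Lemma \ref{lem:full}, $G$ preserves a measure $\mu_G\asymp\lambda$. Since $\tau=O(\Phi)$ and $d\ge2$, the function $\tau$ is integrable. Therefore
\[
\mu=\sum_{n\ge0}T^n_*\bigl(\mu_G|_{\{\tau>n\}}\bigr)
\]
is a finite $T$-invariant measure equivalent to $\lambda$. Normalize it to have mass $1$.

Let $X$ be a tail set of positive measure, so that $X=T^{-n}X_n$ for every $n$. Since the cylinders of $G$ shrink, $X$ has relative measure arbitrarily close to $1$ in some of them. Each of the finitely many ranges of $G$ contains a full cylinder. By bounded distortion, each cylinder therefore contains a full one that occupies a fixed proportion of it. So $X$ has relative measure arbitrarily close to $1$ in some full cylinders $C_s$. On such a cylinder $g_s=T^n$ for some $n$, and bounded distortion shows that $\lambda(X_n)$ is arbitrarily close to $1$. Since $\mu(X)=\mu(X_n)$, we get $\mu(X)=1$. Thus $T$ is exact.

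The analyticity statement follows from Lemmas \ref{lem:analytic} and \ref{lem:finite}. Finally, let $\epsilon$ be small. By \eqref{eq:escape}, a point within $\epsilon/2$ of $V$ stays within $\epsilon$ of $V$ for $\lfloor1/\epsilon\rfloor$ steps, all before time $\tau$. So the $\epsilon$-neighborhood of $V$ has $\mu$-measure at least a constant times $\epsilon^{d-1}$, and the density is unbounded.
\end{proof}

\section{Failure of Ergodicity}\label{sec:counter}

\subsection{An Incompatible Inversion}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Fix a small $t>0$. Let $\Zee=t\Z\oplus\eta\Z^{d-1}$, and let $\mathcal O$ be a reflection with $\mathcal Oe_1\cdot e_1=t^2/8$. On $X=\{x\in K:|x_1|>t/5\}$, the first coordinate of $\iota x$ is $t^2/(8x_1)+O_t(\eta)$. The main term has modulus in $[t/4,5t/8]$, so its distance from $t\Z$ is at least $t/4$. For small $\eta$ we thus have $X\subset T^{-1}X$ up to a null set. The full cylinders near $0$ show that $T^{-1}X\setminus X$ has positive Lebesgue measure. But every absolutely continuous invariant probability measure vanishes on this set.
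\end{proof}

\subsection{A Lattice with Pyramidal Holes}

For part (1), we start with a lattice with $R=1$. Near a deep hole, $T$ is modeled by reflections associated with the nearest lattice points. We arrange that every orbit of the model uses a particular lattice point that is not needed to surround the hole. Moving the other points inward then makes $R<1$, while moving this one outward pulls orbits towards the hole.

Fix $b=(b_1,b_2)\in(0,\frac12)^2$ with $1,b_1,b_2$ rationally independent. For small $\eta>0$ put $\beta=\sqrt{1-\eta^2/2}$ and $\beta'=\sqrt{1-\eta^2|b|^2}>\beta$. Define unit vectors in $\R^3$ by
\[
v=(\tfrac\eta2,\tfrac\eta2,\beta),\qquad\wtop=(\eta b,\beta'),\qquad w_\sigma=(\tfrac\eta2\sigma,-\beta)\quad(\sigma\in\{\pm1\}^2).
\]
Let $D$ consist of $\wtop$ and the four $w_\sigma$, and put $w_*=w_{(1,1)}$. Note that $D\cap(-D)=\emptyset$. The point $-(\beta/\beta')\wtop$ is interior to the triangle formed by the three $w_\sigma\ne w_*$. So $0$ is interior to the convex hull of $D\setminus\{w_*\}$, and there is $c=c(\eta)>0$ with
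\begin{equation}\label{eq:surround}
\max_{w\in D\setminus\{w_*\}}u\cdot w\ge c|u|\qquad(u\in\R^3).
\end{equation}
Let $\Zee_0$ be the lattice generated by $\eta\Z^2\times\{0\}$ and $v+\wtop$.

\begin{lemma}\label{lem:holes}
$\Zee_0$ has covering radius $1$, attained exactly on $\pm v+\Zee_0$. The set of lattice points nearest to $v$ is $v+D$.
\end{lemma}

\begin{proof}
Consider a point $(\eta y,z)$ with $0\le z\le\beta+\beta'$, between two consecutive layers of $\Zee_0$. Let $d_0$ and $d_1$ be the distances from $y$ to $\Z^2$ and to $(\frac12,\frac12)+b+\Z^2$. Then $d_0^2,d_1^2\le\frac12$. The contribution of $y_i$ to $d_0^2+d_1^2$ is convex between the points $y_i\equiv\frac12,b_i\pmod1$, where it equals $\frac14+b_i^2$. Hence $d_0^2+d_1^2\le\frac12+|b|^2$. By monotonicity and strict concavity,
\[
\sqrt{1-\eta^2d_0^2}+\sqrt{1-\eta^2d_1^2}\ge\beta+\beta',
\]
with equality only if $\{d_0^2,d_1^2\}=\{\frac12,|b|^2\}$. A point at distance at least $1$ from both layers forces equality, and is then congruent to $v$ or to $\wtop\equiv-v$. The nearest points to $v$ are four points of the lower layer and, as $b_i<\frac12$, one of the upper layer.
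\end{proof}

A \emph{model orbit} is a sequence of unit vectors $u_k$ and vectors $w_k\in D$ with
\[
F_k:=u_k\cdot w_k=\max_{w\in D}u_k\cdot w,\qquad u_{k+1}=u_k-2F_kw_k.
\]
Ties may be broken in any way. By \eqref{eq:surround}, $c\le F_k\le1$.

\begin{lemma}\label{lem:model}
For all small $\eta$, there is $N$ such that $w_*\in\{w_0,\dots,w_{N-1}\}$ for every model orbit.
\end{lemma}

\begin{proof}
By compactness it is enough to show that no infinite model orbit avoids $w_*$. Write $u=(\eta Y,z)$ and $\tilde Y=Y-zb/\beta'$, so that $|Y_i-\tilde Y_i|\le1$. A step using $\wtop$ leaves $\tilde Y$ unchanged, and cannot occur twice in a row because $u_{k+1}\cdot w_k<0$. A step using $w_\sigma$ has $\sigma_iY_i\ge0$ and subtracts $F_k(\sigma+2b\beta/\beta')$ from $\tilde Y$. It changes $\tilde Y_i$ by an amount between $c(1-2b_i)$ and $2$, directed towards $0$ if $|\tilde Y_i|>2$. Hence eventually $|\tilde Y_i|\le4$ and $|Y_i|\le5$ at all times.

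From then on, $|z|$ and $F_k$ are $1+O(\eta^2)$, and the two kinds of step alternate. A step using $w_\sigma$ and the step after it together send $Y$ to $Y-\sigma-2b+O(\eta^2)$.

Suppose there were infinite orbits avoiding $w_*$ for a sequence $\eta\to0$. Passing to a limit, we would obtain a sequence in $\R^2$ with
\[
Y^{k+1}=Y^k-\sigma^k-2b,\qquad\sigma_i^kY_i^k\ge0,\qquad\sigma^k\ne(1,1).
\]
Its $i$th coordinate eventually enters and remains in $[-1-2b_i,1-2b_i]$, an interval of length $2$. Modulo $2\Z^2$, the sequence is an orbit of the translation by $(1,1)-2b$, so it is dense by Kronecker's theorem. At some time both coordinates are therefore positive. This forces $\sigma^k=(1,1)$, a contradiction.
\end{proof}

\subsection{The Perturbation}

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Fix $\eta$ and $N$ as in Lemma \ref{lem:model}. Put $e(w_*)=N/c$, and $e(w)=-1$ for the other $w\in D$. Every model orbit then satisfies
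\begin{equation}\label{eq:drift}
\sum_{k<N}F_k\,e(w_k)\ge1.
\end{equation}
The polynomials $|x|^2,x_1,x_2,x_3,x_1x_2$ restrict to a basis of the functions on $D$. So there is an affine map $\psi:\R^3\to\R^3$ with $2w\cdot\psi(w)=e(w)$ on $D$. For small $\delta>0$ put $\Psi=\mathrm{id}+\delta\psi$. Let $\Zee_\delta$ be the image of $\Zee_0$ under the linear part of $\Psi$, and write $w^\delta=\Psi(w)$ for $w\in D$ and $v_\delta=-\Psi(-v)$. Then
\[
v_\delta+w^\delta\in\Zee_\delta,\qquad|w^\delta|^2=1+\delta e(w)+O(\delta^2).
\]

We first bound the covering radius. For $|u|\le c$, choose $w\ne w_*$ with $u\cdot w\ge c|u|$, using \eqref{eq:surround}. For small $\delta$,
\[
|u-w^\delta|^2\le1-\delta-2c|u|+|u|^2+O(\delta|u|+\delta^2)\le1-\delta/2.
\]
Outside the $c$-neighborhood of $\pm v_\delta+\Zee_\delta$, the distance to $\Zee_\delta$ stays uniformly below $1$, by Lemma \ref{lem:holes} and continuity. So $\Zee_\delta\oplus\delta^2\Z^{d-3}$ has $R^2\le1-\delta/2+O(\delta^4)<1$. Let $\Zee$ be any lattice so close to this one that it is norm-Euclidean, and that its Dirichlet region and its vectors of length at most $4$ have moved by at most $\delta^2$. Let $\pi$ denote projection to the first three coordinates.

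Put $\varrho=\delta^{2/3}$. Suppose $x\in K$ has $\pi x=u-w^\delta$, with $w\in D$ and $|u|\le2\varrho$. The other coordinates of $x$ are $O(\delta^2)$, and membership in $K$ gives
\begin{equation}\label{eq:greedy}
u\cdot w\ge\max_{\tilde w\in D}u\cdot\tilde w-O(\delta).
\end{equation}
Let $t=|u-w^\delta|^{-2}=1+2u\cdot w+O(\delta)$. For some $a\in\Zee_\delta$ we have
\[
\pi Tx=u'-(w^\delta+a),\qquad u'=w^\delta+t(u-w^\delta)+O(\delta^2).
\]
Since $|Tx|<1$ and $u'=O(\varrho)$, Lemma \ref{lem:holes} shows that $w^\delta+a=\tilde w^\delta$ for some $\tilde w\in D$. So $Tx$ has the same form as $x$, with $u'$ in place of $u$. Expanding, we find
\begin{align}
u'&=u-2(u\cdot w)w+O(\delta),\label{eq:shadow}\\
|u'|^2-|u|^2&=(t-1)\bigl(|u|^2+1-|w^\delta|^2\bigr)+O(\delta^2)\notag\\
&=-2\delta\,(u\cdot w)\,e(w)+O(\delta^2).\label{eq:energy}
\end{align}

Follow an orbit with $|u_0|\le\varrho$ for $N$ steps. By \eqref{eq:shadow}, $|u_k|=|u_0|+O(\delta)$, and $\delta=o(\varrho)$. So these formulas apply at each step, and $|u_N|\le\varrho$ if $|u_0|\le\varrho/2$. Suppose instead that $\varrho/2\le|u_0|\le\varrho$. By \eqref{eq:greedy} and \eqref{eq:shadow}, every limit of the sequences $(u_k/|u_0|,w_k)_{k<N}$ as $\delta\to0$ is a model orbit. Hence \eqref{eq:drift} and \eqref{eq:energy} give, uniformly,
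\[
|u_N|^2-|u_0|^2\le-2\delta|u_0|\,(1-o(1))<0.
\]
For small $\delta$, it follows that an orbit with $|u_0|\le\varrho$ has $|u_k|\le2\varrho$ for all $k$.

Such starting points form a set of positive measure, since they include the reductions modulo $\Zee$ of almost all points near $(v_\delta,0)$. Thus the invariant set of points for which $\pi T^kx$ eventually remains within $3\varrho$ of $-D$ has positive measure. Since $T(-x)=-Tx$, so does the corresponding set for $D$. The two sets are disjoint for small $\delta$, and $T$ is not ergodic.
\end{proof}

\end{document}
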